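\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\LL}{\langle\!\langle}
\newcommand{\RR}{\rangle\!\rangle}
\newcommand{\Ch}{\mathscr{C}_{\rm hol}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Aut}{Aut}

\title{\bf LG/CY Correspondence for Elliptic Orbifold Curves\\
via Evaluation at an Elliptic Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Shen and Zhou that a Cayley
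transformation carries the Gromov-Witten correlation functions of each of the
four elliptic orbifold curves to Fan-Jarvis-Ruan-Witten correlation functions,
in all genera. The values of the completed Gromov-Witten functions at an
elliptic point obey the axioms of a field theory. We identify this theory by
linear algebra, knowing only which of a few of these values are zero.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

The Landau-Ginzburg/Calabi-Yau (LG/CY) correspondence \cite{Wi} compares two
enumerative theories built from one pair $(W,G)$. Here $W$ is a weighted
homogeneous polynomial whose weights add up to $1$, and $G$ is a group of
diagonal symmetries of $W$ containing the exponential grading element $J$. One
theory is the Gromov-Witten (GW) theory of the orbifold
$\{W=0\}/(G/\langle J\rangle)$. The other is the Fan-Jarvis-Ruan-Witten (FJRW)
theory of the pair \cite{FJR}. We consider the four pairs of Tab.~\ref{tab},
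where $G_1$ is generated by $(\ii,\ii)$ and $(1,-1)$. The corresponding
orbifold $\X_r$ is a quotient of an elliptic curve by $\boldsymbol{\mu}_r$.

\begin{table}[h]
\centering
\caption{The four pairs, and the elliptic point $\tau_*$ of $\Gamma_0(N)$ used
for each}\label{tab}
\renewcommand{\arraystretch}{1.4}
\medskip
\begin{tabular}{|c|c|c|c|c|c|}\hline
$r$&$\X_r$&$W$&$G$&$N$&$\tau_*$\\ \hline
$3$&$\PP^1_{3,3,3}$&$x_1^3+x_2^3+x_3^3$&$\Aut(W)$&$3$&$(3+\ii\sqrt3)/6$\\
$4$&$\PP^1_{4,4,2}$&$x_1^4+x_2^4+x_3^2$&$\Aut(W)$&$2$&$(1+\ii)/2$\\
$6$&$\PP^1_{6,3,2}$&$x_1^6+x_2^3+x_3^2$&$\Aut(W)$&$3$&$(3+\ii\sqrt3)/6$\\
$2$&$\PP^1_{2,2,2,2}$&$x_1^4+x_2^4+x_3^2$&$G_1\times\Aut(x_3^2)$&$2$&$(1+\ii)/2$\\
\hline
\end{tabular}
\end{table}

\subsection*{GW and FJRW correlation functions}

We use complex degrees throughout. Each of the state spaces $H^{\rm GW}$ and
$H^{\rm FJRW}$ has the form
\begin{equation}\label{H}
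H=\C\one\oplus V\oplus\C P ,
\end{equation}
where $\deg\one=0$, $\deg P=1$, and the degrees in $V$ lie strictly between $0$
and $1$. It carries a non-degenerate symmetric pairing $(\cdot,\cdot)$ between
degrees $d$ and $1-d$, with $(\one,P)=1$. On the GW side $P$ is the point
class. On the FJRW side it is the element usually called $\phi$.

Let $\xi$ be a tautological class on $\Mb_{g,k}$. Integrating it against the GW
and FJRW classes gives the invariants in the series
\begin{align}
\LL v_1,\dots,v_k;\xi\RR_g^{\rm GW}(q)
&=\sum_{d\ge0}q^d\,\langle v_1,\dots,v_k;\xi\rangle_{g,d}^{\X_r},\\
\LL v_1,\dots,v_k;\xi\RR_g^{\rm FJRW}(u)
&=\sum_{n\ge0}\frac{u^n}{n!}\,
\langle v_1,\dots,v_k,\underbrace{P,\dots,P}_{n};\pi^*\xi\rangle_g^{\rm FJRW},
\label{shift}
\end{align}
where $\pi$ forgets the last $n$ points. The ancestor correlation functions are
the case $\xi=\psi_1^{\ell_1}\cdots\psi_k^{\ell_k}$. With $q=e^t$ and
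$t=2\pi\ii\tau/r$, the GW functions are quasi-modular forms in $\tau$
\cite{MR,ST,SZ1}.

\subsection*{Earlier work on elliptic orbifold curves}

For $r=3,4,6$ the correspondence was first obtained through mirror symmetry and
Givental's formula, by Krawitz, Milanov, Ruan and Shen \cite{KS,MR,MS}. Shen
and Zhou \cite{SZ2} expressed it as a Cayley transformation of quasi-modular
forms, and included the pillowcase $\X_2$. They compute the FJRW prepotential,
match its WDVV equations with Ramanujan's differential equations, find initial
conditions by continuing hypergeometric periods, and compute both genus one
functions. They give the details for $r=2,3$.

Closest to our argument is the work of Basalaev and Priddis \cite{BP} for $r=4$
and of Basalaev \cite{Ba} for $r=2$. They act by ${\rm SL}_2(\C)$ on an explicit
prepotential and make the comparison through special values of modular forms.
The idea of comparing at one point is already present there. Li, Shen and Zhou
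\cite{LSZ} applied the Cayley transformation to the cubic with
$G=\langle J\rangle$. Recently Chang, Chao and Fan \cite{CCF} stated an all
genus correspondence, based on mixed-spin-P fields, for Fermat polynomials
without quadratic terms. In Tab.~\ref{tab} this concerns only $r=3$.

\subsection*{LG/CY correspondence via evaluation}

The Cayley transformation $\Ch$ turns a quasi-modular form into a power series
in a disk coordinate $u$ centered at $\tau_*$. We recall it in
Section~\ref{secCayley}. Our aim is a new proof of the following result.

\begin{thm}[Shen--Zhou {\cite[Theorem 1.1]{SZ2}}]\label{main}
For each pair in Tab.~\ref{tab} one can choose a graded isometry
$\mathscr G\colon H^{\rm GW}\to H^{\rm FJRW}$ and a Cayley transformation $\Ch$
based at the elliptic point $\tau_*$ so that
\[
\Ch\Big(\LL v_1,\dots,v_k;\xi\RR_g^{\rm GW}(q)\Big)
=\LL\mathscr Gv_1,\dots,\mathscr Gv_k;\xi\RR_g^{\rm FJRW}(u)
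\]
for all stable $(g,k)$, all $v_i\in H^{\rm GW}$ and all tautological classes
$\xi$, in particular for all monomials in the $\psi$-classes.
\end{thm}

The proof has three parts.
\begin{itemize}
\item Evaluating modular completions at $\tau_*$ is a ring homomorphism. It
turns the GW functions into numbers that satisfy the same axioms as the FJRW
invariants. The theorem says that these two systems of numbers are isomorphic.
\item Such a system is determined by its genus zero three-point and four-point
invariants. This is a version of the reconstruction in \cite{FJR,KS}. Only
uniqueness is needed, so nothing has to be solved for.
\item On a Fermat algebra with $n$ generators, the WDVV equations leave at most
$n+1$ parameters in the four-point invariants (Proposition~\ref{four}). One of
them is zero on both sides. The others are non-zero, so rescaling matches them
and their values are never needed. For the pillowcase we compare two quartic
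polynomials.
\end{itemize}
The classification in the last part is what shortens the proof. It replaces the
prepotentials, differential equations, periods and Gamma values of the earlier
comparisons, and it treats $r=3,4,6$ together.

Besides classical facts on modular forms and tautological classes, we quote the
quasi-modularity theorem of \cite{SZ1}, which is needed to state
Theorem~\ref{main}; three GW series of $\X_2$ from \cite{ST}; the FJRW axioms
and the first invariants of $x^a$; and the relations of Getzler and of Ionel and
Faber--Pandharipande. The proof in \cite{SZ2} rests on these as well. No result
of \cite{SZ2} is used.

\subsection*{Outline of the paper}

Section~\ref{secWDVV} collects the enumerative input and studies the WDVV
equations. Section~\ref{secMod} treats evaluation at $\tau_*$.
Section~\ref{secProof} passes to all genera and proves the theorem in the four
cases.

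\section{WDVV equations and three- and four-point invariants}\label{secWDVV}

The tautological ring of $\Mb_{g,k}$, taken in cohomology, is spanned by
push-forwards from strata of monomials in the $\psi$- and $\kappa$-classes
\cite{GP}. We keep only the following part of a cohomological field theory.

\begin{dfn}
A \emph{theory} on a space \eqref{H} is a family of numbers
$\langle v_1,\dots,v_k;\xi\rangle_g$, for $2g-2+k>0$. They are linear in each
$v_i\in H$ and in the tautological class $\xi$, are invariant under relabelling
the points, and satisfy three axioms.
\begin{itemize}
\item \emph{Degree.} The number is zero unless $\deg\xi+\sum\deg v_i=2g-2+k$.
\item \emph{Splitting.} If $\xi$ is the push-forward of $\xi_0$, or of
$\xi_1\otimes\xi_2$, under a gluing map, then the number is respectively
\[
\sum_\mu\langle v_1,\dots,v_k,e_\mu,e^\mu;\xi_0\rangle_{g-1}
\quad\text{or}\quad
\sum_\mu\langle v_I,e_\mu;\xi_1\rangle_{g_1}
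\langle v_{I^c},e^\mu;\xi_2\rangle_{g_2},
\]
where $e_\mu$ and $e^\mu$ are dual bases.
\item \emph{Unit.} We have $\langle\one,v_1,v_2\rangle=(v_1,v_2)$, and
$\langle\one,v_1,\dots,v_k\rangle=0$ for $k\ge3$.
\end{itemize}
Here and below we omit $\xi=1$ and $g=0$ from the notation. The correlation
functions of a theory are defined by the formula \eqref{shift}.
\end{dfn}

Splitting implies the WDVV equations. In particular the rule
$(v_1v_2,v_3)=\langle v_1,v_2,v_3\rangle$ makes $H$ a graded Frobenius algebra.
The FJRW invariants form a theory \cite[Theorem 4.2.2]{FJR}. The GW functions
satisfy the same axioms with values in $\C[[q]]$ \cite{AGV}.

\subsection{Quasi-modularity and quantum products in GW theory}

Let $a_i$ be the order of the $i$-th orbifold point of $\X_r$. The space $V$ has
the basis $\Delta_{i,e}$, $0<e<a_i$, with $\deg\Delta_{i,e}=e/a_i$. The vector
dual to $\Delta_{i,e}$ is $a_i\Delta_{i,a_i-e}$. We write
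$\Delta_i=\Delta_{i,1}$. Give $\one$, $V$ and $P$ the \emph{weights} $0$, $1$
and $2$.

\begin{thm}[{\cite[Theorem 1.3]{SZ1}}]\label{qm}
Let each $v_i$ be $\one$, $P$ or an element of $V$, and let $\xi$ be a monomial
in $\psi$-classes. Then $\LL v_1,\dots,v_k;\xi\RR_g^{\rm GW}$ is a quasi-modular
form for $\Gamma(r)$ of weight $2g-2+\sum{\rm wt}(v_i)$.
\end{thm}

The same then holds for every tautological $\xi$. Indeed, a monomial in $\psi$
and $\kappa$ is a combination of push-forwards of $\psi$-monomials under
forgetful maps, and these only add insertions of $\one$. Splitting respects the
weight because $\sum e_\mu\otimes e^\mu$ has weight $2$.

We need a few of these forms explicitly. Let $Q=e^{2\pi\ii\tau}$,
$\omega=e^{2\pi\ii/3}$ and $\rho=1/\sqrt{-3}$. Let $\eta$ be Dedekind's function
and $E_2=1-24Q-\cdots$ the Eisenstein series, and put
$\theta_3=\sum_{n\in\Z}Q^{n^2}$ and $\theta_2=\sum_{n\in\Z}Q^{(n+1/2)^2}$. We
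define $A$ and $C$ according to the level $N$:
\begin{align*}
N=3:&\quad A=\sum_{v\in\Z[\omega]}Q^{|v|^2},\quad
2A^2=3E_2(3\tau)-E_2(\tau),
&C&=\sum_{v\in\rho+\Z[\omega]}Q^{|v|^2}=\frac{3\eta(3\tau)^3}{\eta(\tau)};\\
N=2:&\quad A=\theta_3^4+\theta_2^4=2E_2(2\tau)-E_2(\tau),
&C&=\frac{\theta_2\theta_3}{2}=\frac{\eta(2\tau)^4}{\eta(\tau)^2}.
\end{align*}
These identities are classical \cite{BBG,Za}. The next lemma is also known
\cite{ST,SZ1}. We derive it by a lattice count, in the spirit of \cite{DFMS,HS}.

\begin{lem}\label{products}
The small quantum product $\star$ of $\X_r$ satisfies
\begin{align*}
r=3:&\quad\Delta_i\star\Delta_i=A\Delta_{i,2},\qquad
\Delta_1\star\Delta_2=C\Delta_{3,2};\\
r=4:&\quad\Delta_i\star\Delta_i=\theta_3^2\Delta_{i,2}+\theta_2^2\Delta_{3-i,2}
\quad(i=1,2),\qquad\Delta_1\star\Delta_2=2C\Delta_3;\\
r=6:&\quad\Delta_1\star\Delta_1=A\Delta_{1,2}+C\Delta_2,\quad
\Delta_{1,2}\star\Delta_{1,2}=A\Delta_{1,4},\quad
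\Delta_2\star\Delta_2=2C\Delta_{1,4}+A\Delta_{2,2}.
\end{align*}
\end{lem}

\begin{proof}
Write $\X_r=[\C/(\Lambda\rtimes\boldsymbol{\mu}_r)]$, with $\Lambda=\Z[\ii]$ for
$r=4$ and $\Lambda=\Z[\omega]$ otherwise. We count three-pointed rational stable
maps with twisted markings of degrees $s,s,1-2s$, where
$s\in\{\frac13,\frac14,\frac16\}$.

An orbifold sphere with at most two orbifold points has a compact universal
cover, so its maps to $\X_r$ are constant. Hence every component of the domain
has three special points, and the domain is irreducible. The pulled back tangent
bundle has degree $0$ and ages adding up to $1$, so it has the cohomology of
$\mathcal O(-1)$. Thus every map is rigid and unobstructed.

Lift a map to a multivalued function $\varphi(z)$, with the markings at
$0,1,\infty$. If $d\varphi\ne0$, its orders at the markings are at least
$s-1,s-1,-2s$. These already add up to $-2$. So $d\varphi$ is a constant
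multiple of $z^{s-1}(z-1)^{s-1}dz$, and $\varphi$ is the Schwarz--Christoffel
map from the upper half plane onto an isosceles triangle with vertices
\[
p,\qquad p+(1+e^{-2\pi\ii s})v,\qquad p+v .
\]
The constant maps have $v=0$. Conversely, by reflection, any such triangle with
vertices over the prescribed orbifold points gives a map. Twice its area is
$|v|^2$ times the covolume of $\Lambda$, so the map has degree $r|v|^2$. Fix $p$
over the first of these points, of order $a$. The three-point function is then
$a^{-1}\sum Q^{|v|^2}$, summed over the admissible $v$.

For $r=3$ the orbifold points are the cosets $\Lambda$, $\rho+\Lambda$,
$-\rho+\Lambda$. For $r=6$ the first two are $\Lambda$ and $\pm\rho+\Lambda$. In
both cases $v\in\rho\Lambda$. Modulo $\Lambda$, the second vertex is $p-v$ if
$s=\frac13$, and $p$ if $s=\frac16$. The three cosets for $v$ contribute
$A,C,C$.

For $r=4$ the points are $\Lambda$, $\frac{1+\ii}2+\Lambda$ and
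$\{\frac12,\frac\ii2\}+\Lambda$. These four cosets for $v$ contribute
$\theta_3^2,\theta_2^2,2C,2C$. Modulo $\Lambda$, the second vertex is $p$ for
the first two and $p+\frac{1+\ii}2$ for the last two. Multiplying each
three-point function by the vector dual to its third insertion gives the
formulas.
\end{proof}

For $r=2$ we use \cite[Theorem 2.1]{ST}, rewritten with $q=e^{\pi\ii\tau}$. The
non-zero genus zero four-point functions on $V$ are, with $i\ne j$,
\begin{equation}\label{ST}
\begin{gathered}
\LL\Delta_1,\Delta_2,\Delta_3,\Delta_4\RR^{\rm GW}
=\sum_{n\ \rm odd}\sigma_1(n)q^n=C^2,\\
\LL\Delta_i,\Delta_i,\Delta_i,\Delta_i\RR^{\rm GW}=-\frac{E_2(2\tau)}4,\qquad
\LL\Delta_i,\Delta_i,\Delta_j,\Delta_j\RR^{\rm GW}
=\frac{E_2(2\tau)-E_2(\tau)}{12}.
\end{gathered}
\end{equation}

\subsection{Facts from FJRW theory}

We use the following consequences of the axioms \cite[Theorem 4.1.8]{FJR} and of
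the computation for $x^a$ in the same paper. See also \cite{HLSW}.
\begin{itemize}
\item[(F1)] A genus zero invariant with insertions from the sectors
$h_1,\dots,h_k\in G$ vanishes unless $h_1\cdots h_k=J^{k-2}$. The invariants are
preserved by the action of $\Aut(W)$ on the state space, which is trivial on
narrow sectors.
\item[(F2)] The algebra of $(x^a,\boldsymbol{\mu}_a)$ is $\C[x]/(x^{a-1})$, where
$x^e$ spans the sector $J^{e+1}$ and $(\one,x^{a-2})=1$. If $a\ge3$, then
$\langle x,x,x^{a-2},x^{a-2}\rangle=\pm1/a$. The sign depends on conventions and
plays no role here. The cohomological field theory of a Fermat sum with
$G=\Aut(W)$ is the tensor product of those of its terms.
\item[(F3)] For $r=2$, the genus zero invariants with narrow insertions are given
by the concavity axiom, and so agree with those for $G=\Aut(W)$
\cite[Section 2]{Ba}.
\end{itemize}

\subsection{The linearized WDVV equations}

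Suppose that two theories on $H$ have the same genus zero primary invariants with
fewer than $k$ insertions, where $k\ge4$. Let $T$ be the difference of their
$k$-point invariants. It is symmetric, it vanishes when an argument is $\one$,
and it is supported in total degree $k-2$. Subtracting the WDVV equations with
$k+1$ insertions gives
\begin{equation}\label{lin}
T(av,v',b,S)-T(v,av',b,S)=T(bv,v',a,S)-T(v,bv',a,S)
\end{equation}
for all $a,b,v,v'\in H$ and every list $S$ of $k-3$ elements. The four-point
invariant of a single theory has all of these properties too.

Let $x_1,\dots,x_n$ be homogeneous generators of the algebra $H$, of degrees
$q_i$. In $H\otimes H$ write $x_i$ for $x_i\otimes\one$ and $y_i$ for
$\one\otimes x_i$, and put $z_i=x_i-y_i$. For a list $I$ of $k-2$ indices, define
the \emph{kernel} $L_I\in H\otimes H$ by $(L_I,v\otimes v')=T(v,v',x_I)$. It is
symmetric in $I$ and invariant under $x\leftrightarrow y$. By the degree
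condition and \eqref{lin},
\begin{equation}\label{ker}
\deg L_I=2-\sum_{i\in I}(1-q_i),\qquad\qquad z_iL_{jI'}=z_jL_{iI'} .
\end{equation}
The next lemma is the usual reconstruction from generators
\cite{KM,HM,FJR}.

\begin{lem}\label{gen}
If all $L_I$ vanish, then $T=0$.
\end{lem}

\begin{proof}
Suppose that $T(\cdot,\cdot,x_i,S)=0$ for all $i$. Then \eqref{lin} with $a=x_i$
gives $T(x_iv,v',b,S)=T(v,x_iv',b,S)$. Hence $T(v,v',b,S)=T(\one,vv',b,S)=0$. So
if $T$ vanishes whenever $p$ of its arguments are generators, where
$1\le p\le k-2$, the same is true for $p-1$. Descend from $p=k-2$.
\end{proof}

We call $H$ a \emph{Fermat algebra} if
\[
H=\C[x_1,\dots,x_n]/(x_i^{a_i-1}),\qquad q_i=1/a_i,\qquad
(a_i)=(3,3,3),\ (4,4)\ \text{or}\ (6,3).
\]
We call it a \emph{pillowcase algebra} if $V$ has dimension $4$ and degree
$\frac12$. In that case any basis of $V$ generates $H$.

\begin{prop}\label{zero}
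On a Fermat or pillowcase algebra, the genus zero primary invariants of a theory
are determined by those with three and four insertions.
\end{prop}

\begin{proof}
By induction and Lemma~\ref{gen}, it suffices to show that $L_I=0$ for $k\ge5$.
Except for the pillowcase with $k=5$, all $L_I$ have degree at most $0$, so they
are constants. The $z_i$ are linearly independent, so \eqref{ker} with $i\ne j$
shows that these constants vanish.

In the remaining case $L_{jI'}=w_j\otimes\one+\one\otimes w_j$ with $w_j\in V$.
The $V\otimes V$ component of \eqref{ker} reads $x_i\wedge w_j=x_j\wedge w_i$.
Thus $w_j\in\C x_i+\C x_j$ for every $i\ne j$, and so $w_j=c_jx_j$. The equation
becomes $c_i=-c_j$ for all $i\ne j$, which forces $c_j=0$.
\end{proof}

\subsubsection*{Fermat cases}

In a Fermat algebra put $m=\prod x_i^{a_i-2}$ and $m_i=m/x_i^{a_i-2}$. In
$H\otimes H$ put
\[
d_i=\sum_{e+f=a_i-2}x_i^ey_i^f,\qquad D_j=\prod_{i\ne j}d_i .
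\]
Since $\sum(1-2q_i)=1$, the element $D_j$ has degree $2q_j$.

\begin{prop}\label{four}
For any theory on a Fermat algebra there are constants
$\nu,\lambda_1,\dots,\lambda_n$ such that the kernels of its four-point invariant
are
\begin{equation}\label{Lij}
L_{jl}=\nu z_jz_l+\delta_{jl}\lambda_jD_j .
\end{equation}
\end{prop}

\begin{proof}
The annihilator of $z_i$ in $\C[x_i,y_i]/(x_i^{a_i-1},y_i^{a_i-1})$ is the ideal
$(d_i)$, and $H\otimes H$ is the tensor product of these rings. By \eqref{ker},
the class of $L_{jl}$ modulo $z_j$ is killed by every $z_i$ with $i\ne j$. Hence
\[
L_{jl}\equiv h_{jl}D_j\pmod{z_j},\qquad\deg h_{jl}=q_l-q_j .
\]
Put $\lambda_j=h_{jj}$. For $j\ne l$, set $y=x$ in the equation $L_{jl}=L_{lj}$.
This turns $D_j$ into a non-zero multiple of $m_j$. If $q_j=q_l$, the constants
$h_{jl}$ and $h_{lj}$ vanish, because $m_j$ and $m_l$ are independent. In the
case $(6,3)$ we have $h_{21}=0$ by degree. We may take $h_{12}\in\C x_1$, and
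then $h_{12}=0$ because $x_1m_1\ne0$.

The family $\delta_{jl}\lambda_jD_j$ satisfies \eqref{ker} and both symmetries.
After subtracting it, we have $L_{jl}=z_jp_{jl}$ with $\deg p_{jl}=q_l$. By
averaging, we may take $p_{jl}$ odd under $x\leftrightarrow y$. A basis of the
odd elements of degree $q_l$ consists of the $z_i$ with $q_i=q_l$, together with
$x_1^2-y_1^2$ in the case $(6,3)$, $l=2$. Grade $H\otimes H$ by the degree in
each pair $(x_i,y_i)$. The basis elements have different multidegrees, only $z_l$
involves the $l$-th pair, and none is killed by a product $z_iz_j$ with $i\ne j$.

Let $j\ne l$. Every term of $z_jp_{jl}=z_lp_{lj}$ involves the $l$-th pair.
Therefore $p_{jl}=\nu_{jl}z_l$ for constants $\nu_{jl}=\nu_{lj}$. The equation
$z_lL_{jj}=z_jL_{lj}$ now reads $z_jz_l(p_{jj}-\nu_{jl}z_j)=0$, so
$p_{jj}=\nu_{jl}z_j$. Thus $\nu_{jl}$ does not depend on $l$, and by symmetry it
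does not depend on $j$.
\end{proof}

Define $v*v'$ by $(v*v',v'')=\langle v,v',v'',P\rangle$. Pairing the second
factor of \eqref{Lij} with $P$ amounts to setting $y=0$, so
\begin{equation}\label{star}
x_j*x_l=\nu x_jx_l+\delta_{jl}\lambda_jm_j,\qquad\qquad
\mu_j:=\langle x_j,x_j,x_j^{a_j-2},P\rangle=\lambda_j\,(\one,m).
\end{equation}

By (F2), the FJRW algebras for $r=3,4,6$ are the three Fermat algebras, since the
algebra of $x_3^2$ is $\C$. These theories satisfy
\begin{equation}\label{LG}
m=P,\qquad\mu_j=\pm1/a_j\ne0,\qquad\nu=0 .
\end{equation}
The first two statements come from (F2). For the third, note that
$\nu=\langle x_1,x_2,m/(x_1x_2),m\rangle$. The exponents of $x_1$ here add up to
$2a_1-4$, while (F1) requires the sum to be $-2$ modulo $a_1$.

\subsubsection*{Pillowcase}

The invariants in the next proposition are known \cite{Fr,Ba}. We include a
short derivation.

\begin{prop}\label{pillow}
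For $r=2$ the FJRW algebra is a pillowcase algebra. In suitable orthonormal
coordinates $w_i$ on $V$, the quartic $f(v)=\frac1{24}\langle v,v,v,v\rangle$
equals $\beta w_1w_2w_3w_4$, with $\beta\ne0$.
\end{prop}

\begin{proof}
Ignore the variable $x_3$ and let $h=(-\ii,\ii)$. The space $V$ has a basis
$e_1,\dots,e_4$ of degree $\frac12$, with $e_j$ in the sector $h^j$. The narrow
elements are $e_1=x_1^2$, $e_2=x_1x_2$ and $e_3=x_2^2$. The broad element $e_4$
is a multiple of the form $x_1x_2\,dx_1dx_2$. We scale it so that, in the dual
coordinates $u_j$, the pairing is $2u_1u_3+u_2^2+u_4^2$.

By (F1), $\langle e_i,e_j,e_k,e_l\rangle$ vanishes unless $i+j+k+l\equiv2$ modulo
$4$. Also $f$ is even in $u_4$, because $(\ii,1)$ sends $e_4$ to $-e_4$. By (F2)
and (F3), $\langle e_1,e_1,e_1,e_3\rangle$ and $\langle e_3,e_3,e_3,e_1\rangle$
contain the factor $\langle x^2,x^2,x^2,\one\rangle=0$, while
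$\langle e_1,e_1,e_2,e_2\rangle=\langle e_3,e_3,e_2,e_2\rangle=\pm\frac14$. Call
this number $\beta$. For some constants $\gamma_1,\gamma_3$ we therefore have
\[
4f=\beta(u_1^2+u_3^2)u_2^2+(\gamma_1u_1^2+\gamma_3u_3^2)u_4^2 .
\]

Put $\dot f(v)=\frac1{24}\langle v,v,v,v,P\rangle$, and let subscripts denote
derivatives in the $u_j$. The WDVV equations say that
$(\nabla f_{ij},\nabla f_{kl})+(e_i,e_j)\dot f_{kl}+(e_k,e_l)\dot f_{ij}$ is
symmetric in $i,j,k,l$. For the indices $1133$, $1322$, $1344$ and $2244$ this
gives
\begin{align*}
2\dot f_{13}&=\beta^2u_2^2+\gamma_1\gamma_3u_4^2,
&\dot f_{13}+\dot f_{22}&=\beta^2(u_2^2+u_1u_3),\\
\dot f_{13}+\dot f_{44}&=\gamma_1\gamma_3(u_4^2+u_1u_3),
&\dot f_{22}+\dot f_{44}&=-\beta(\gamma_1+\gamma_3)u_1u_3 .
\end{align*}
The first three equations give two values for $\dot f_{2244}$, namely
$-\gamma_1\gamma_3$ and $-\beta^2$. So $\gamma_1\gamma_3=\beta^2$. The
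coefficient of $u_1u_3$ in the fourth then gives $\gamma_1+\gamma_3=-2\beta$.
Hence $\gamma_1=\gamma_3=-\beta$ and $4f=\beta(u_1^2+u_3^2)(u_2^2-u_4^2)$. With
$\zeta=e^{\pi\ii/4}$, take
\[
(w_1,w_2,w_3,w_4)=\tfrac1{\sqrt2}
\big(\zeta u_1+\bar\zeta u_3,\ u_2+u_4,\ \bar\zeta u_1+\zeta u_3,\ u_2-u_4\big).
\qedhere
\]
\end{proof}

\section{Local expansions and values of quasi-modular forms}\label{secMod}

\subsection{Cayley transformation as a Taylor series}\label{secCayley}

We work in the graded ring of quasi-modular forms of integral weight for
congruence subgroups. A form $f$ of weight $w$ has a unique completion
$\hat f(\tau,\bar\tau)$. This is a polynomial in $1/(\tau-\bar\tau)$, with
holomorphic coefficients and constant term $f$, that transforms with weight $w$.
Completion is multiplicative, and the completion of $\partial_\tau f$ is
$(\partial_\tau+\frac w{\tau-\bar\tau})\hat f$ \cite{KZ}, \cite[Section 5]{Za}.
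We write $f'=\partial_tf$.

For $c\in\C^*$ put
\[
u=\frac{2\pi\ii}{rc^2}\,(\tau_*-\bar\tau_*)\,
\frac{\tau-\tau_*}{\tau-\bar\tau_*},\qquad
j=c\,\frac{\tau-\bar\tau_*}{\tau_*-\bar\tau_*},
\qquad\text{so that}\qquad\frac{dt}{du}=j^2 .
\]
The \emph{Cayley transformation} based at $\tau_*$ and its value at $u=0$ are
\[
\Ch(f)(u)=j^w\hat f(\tau,\bar\tau_*),\qquad\qquad
\ev(f)=c^w\hat f(\tau_*,\bar\tau_*).
\]
This is the transformation of \cite{SZ2}. The constant $c$ fixes the scale of
the disk coordinate, which there too is chosen to suit the model. Both maps are
ring homomorphisms. The Taylor formula in the next proof is that of
\cite[Proposition 17]{Za}.

\begin{prop}\label{evth}
The numbers
$\langle v_1,\dots,v_k;\xi\rangle_g^{(c)}
:=\ev\LL v_1,\dots,v_k;\xi\RR_g^{\rm GW}$
form a theory on $H^{\rm GW}$. Its correlation functions are the Cayley
transformations of the GW functions.
\end{prop}

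\begin{proof}
The axioms are polynomial identities, so $\ev$ preserves them. Next,
\[
\partial_u\Ch(f)=j^2\partial_t\big(j^w\hat f(\tau,\bar\tau_*)\big)
=j^{w+2}\frac r{2\pi\ii}
\Big(\partial_\tau+\frac w{\tau-\bar\tau_*}\Big)\hat f(\tau,\bar\tau_*)=\Ch(f').
\]
Hence $\Ch(f)=\sum_n\ev(\partial_t^nf)\,u^n/n!$. By the divisor axiom,
$\partial_t$ acts on a GW function by inserting $P$ and pulling back $\xi$. So
this series is \eqref{shift}.
\end{proof}

We call this theory the \emph{evaluated theory}.

\subsection{Values at the elliptic point}

\begin{lem}\label{values}
The map $\ev$ vanishes on $E_2(\tau)$, $E_2(N\tau)$, $A$ and $C'$. The numbers
$A_1=\ev(A')$ and $C_0=\ev(C)$ are not zero.
\end{lem}

\begin{proof}
The matrix
$\left(\begin{smallmatrix}1&-1\\N&1-N\end{smallmatrix}\right)\in\Gamma_0(N)$
fixes $\tau_*$. Its automorphy factor there is $\ii$ or $\omega$, whose square is
not $1$. So every function transforming with weight $2$ under $\Gamma_0(N)$
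vanishes at $\tau_*$. This applies to the completions of $E_2(\tau)$ and
$E_2(N\tau)$, and it follows that $A(\tau_*)=0$. The eta quotient $C$ has no
zeros, and $C'/C$ is a linear combination of $E_2(\tau)$ and $E_2(N\tau)$.

By the valence formula, a non-zero modular form of weight $2$ for $\Gamma_0(N)$
vanishes at $\tau_*$ to order at most $N(N+1)/6$. Apply this to $A$ if $N=2$ and
to $A^2$ if $N=3$. In both cases the zero of $A$ is simple, so $A_1\ne0$.
\end{proof}

\section{LG/CY correspondence via evaluation}\label{secProof}

By Proposition~\ref{evth}, Theorem~\ref{main} follows from the next statement.

\begin{thm}\label{iso}
For each pair in Tab.~\ref{tab} and a suitable $c$, there is a graded isometry
$\mathscr G$, preserving $\one$ and $P$, that carries the evaluated theory to the
FJRW theory.
\end{thm}

We first reduce it to three and four points. The tools are those of \cite{KS}:
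Getzler's relation and the $g$-reduction of \cite{FSZ}.

\begin{prop}\label{all}
Let two theories on a Fermat or pillowcase algebra have the same genus zero
three-point and four-point invariants. Suppose that there are
$v_1,\dots,v_4\in V$ with
\begin{equation}\label{test}
(v_1,v_2)=(v_1,v_3)=(v_2,v_3)=0,\qquad\langle v_1,v_2,v_3,v_4\rangle\ne0 .
\end{equation}
Then the two theories are equal.
\end{prop}

\begin{proof}
The genus zero primary invariants agree by Proposition~\ref{zero}.

By the degree axiom, a genus one primary invariant vanishes unless all its
insertions have degree $1$. So these invariants are the coefficients of
$\LL P\RR_1$. Getzler's relation \cite{Ge} on $\Mb_{1,4}$ expresses
\[
12\delta_{2,2}-4\delta_{2,3}-2\delta_{2,4}+6\delta_{3,4}
\]
by strata whose components are all rational. Here $\delta_{i,j}$ is the sum of
the strata with two separating nodes, which cut off rational subcurves carrying
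$i$ and $j$ markings. Use this relation as the class $\xi$ in
$\LL v_1,\dots,v_4;\xi\RR_1$, and split. The elliptic component must receive $P$
at each special point, so each adjacent rational component receives $\one$.
\begin{itemize}
\item On $\delta_{2,2}$ every term contains the pairing of two of $v_1,v_2,v_3$,
and is zero.
\item On $\delta_{2,3}$ the elliptic component carries some $v_i$, and gives zero.
\item On $\delta_{2,4}$ the component receiving $\one$ has four special points,
and gives zero.
\item On $\delta_{3,4}$ each stratum gives $\LL P\RR_1\LL v_1,\dots,v_4\RR_0$.
\end{itemize}
The last product is therefore determined by genus zero. Its second factor is a
non-zero element of $\C[[u]]$, so $\LL P\RR_1$ is determined too.

Now consider any $\langle v_1,\dots,v_k;\xi\rangle_g$, with arbitrary insertions.
By the degree axiom we may assume $\deg\xi\ge2g-2$. Outside the two cases just
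treated, this implies $\deg\xi\ge\max(g,1)$. A tautological class of such a
degree is a sum of push-forwards of tautological classes under gluing maps
\cite{Io}, \cite[Proposition 2]{FP}. Splitting and induction on $3g-3+k$ finish
the proof.
\end{proof}

\subsection{LG/CY correspondence for $\PP^1_{3,3,3}$, $\PP^1_{4,4,2}$ and
$\PP^1_{6,3,2}$}

\begin{proof}[Proof of Theorem \ref{iso} for $r=3,4,6$]
In the evaluated theory, $vv'=\ev(v\star v')$ and
$v*v'=\ev\big(\partial_t(v\star v')\big)$. We read off these products from
Lemmas~\ref{products} and~\ref{values}.

\medskip\noindent\textbf{Step One: The algebra.}
We choose elements $x_i$ for which $m$ is the only non-zero monomial of degree $1$.
\begin{itemize}
\item For $r=3$ take $x_i=\Delta_i$. Then $x_i^2=0$ and $(x_1x_2,x_3)=C_0/3$.
\item For $r=4$ take $x_1=\Delta_1$ and $x_2=\Delta_2$. Then
$(x_i^2,x_i^2)=\ev(A)/4=0$, $(x_i^2,x_1x_2)=0$ and $(x_1x_2,x_1x_2)=2C_0^2$.
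\item For $r=6$ take $x_1=\Delta_1$ and $x_2=\Delta_{1,2}$. Then $x_2^2=0$,
$x_1^2=C_0\Delta_2$ and $x_1^4=2C_0^3\Delta_{1,4}$. So $(x_1^4,x_1^2)=0$ and
$(x_1^4,x_2)\ne0$.
\end{itemize}
Two monomials thus have non-zero pairing exactly when their product is the
monomial $m$. So the divisors of $m$ are linearly independent. There are $8$,
$9$ or $10$ of them, which is $\dim H^{\rm GW}$, so they form a basis. The element
$x_i^{a_i-1}$ is orthogonal to this basis and hence zero. Therefore $H^{\rm GW}$
is a Fermat algebra with the same exponents as $H^{\rm FJRW}$.

\medskip\noindent\textbf{Step Two: The four-point invariants.}
We claim that $\nu=0$ and that all $\lambda_i$ are non-zero. This follows from
\eqref{star} and the following values.
\begin{itemize}
\item For $r=3$, we have $x_1*x_2=0$ and $x_i*x_i=A_1\Delta_{i,2}$.
\item For $r=4$, we have $x_1*x_2=0$. Differentiating
$(\Delta_i\star\Delta_i,\Delta_i\star\Delta_i)=A/4$ gives
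$(x_i*x_i,x_i^2)=A_1/8$.
\item For $r=6$, we have $x_1*x_1=A_1x_2=A_1m_1$ and $x_2*x_2=A_1\Delta_{1,4}$.
\end{itemize}
These conclusions hold for every $c$, and they persist when the $x_i$ are
rescaled.

\medskip\noindent\textbf{Step Three: Normalization.}
Start with $c=1$. Replacing $x_i$ by $s_ix_i$ multiplies $\mu_i$ by $s_i^{a_i}$.
So we can give the $\mu_i$ their FJRW values \eqref{LG}.

For general $c$, let $K$ act on $\one$, $V$ and $P$ by $1$, $c$ and $c^2$. By the
weight formula of Theorem~\ref{qm},
\[
\langle v_1,\dots,v_k\rangle^{(c)}=c^{-2}\langle Kv_1,\dots,Kv_k\rangle^{(1)},
\qquad(v,v')=c^{-2}(Kv,Kv').
\]
Hence $K$ is an isomorphism from the algebra for $c$ to the algebra for $1$. In
the theory for $c$, the generators $K^{-1}x_i$ have the same $\mu_i$ as before,
and their monomial $m$ is $c^{-2}$ times the old one. Choose $c$ so that $m=P$.

Let $\mathscr G$ be the algebra isomorphism that matches these generators with
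the FJRW generators. It preserves $P=m$, so it is an isometry. Both theories
satisfy \eqref{LG} with the same $\mu_i$, so they have the same kernels
\eqref{Lij}. By Lemma~\ref{gen} their four-point invariants agree. Finally, the
vectors $x_2,\ x_2,\ m/x_1,\ x_1x_2^{a_2-2}$ satisfy \eqref{test}, since by
\eqref{Lij} their invariant is $\lambda_2$. Proposition~\ref{all} applies.
\end{proof}

\subsection{LG/CY correspondence for $\PP^1_{2,2,2,2}$}

\begin{proof}[Proof of Theorem \ref{iso} for $r=2$]
On a pillowcase algebra, the degree and unit axioms show that the three-point
invariants are determined by the pairing, and that the four-point invariants are
supported on $V$. Let $w_i$ be the coordinates dual to the orthonormal basis
$\sqrt2\Delta_i$. By \eqref{ST} and Lemma~\ref{values}, the quartic of the
evaluated theory is
\[
\tfrac1{24}\langle v,v,v,v\rangle^{(c)}=4c^2C(\tau_*)^2\,w_1w_2w_3w_4 .
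\]
Choose $c$ with $4c^2C(\tau_*)^2=\beta$. Let $\mathscr G$ preserve $\one$ and $P$
and match the $w_i$ with the coordinates of Proposition~\ref{pillow}. Then the
three-point and four-point invariants agree. The vectors
$\Delta_1,\dots,\Delta_4$ satisfy \eqref{test}, so Proposition~\ref{all} applies.
\end{proof}

\end{document}
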